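# Prices in the Sharing Economy: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sharing platform posts a price, and owners decide how much of their resources to offer at that price. Fang, Huang and Wierman showed that the lowest market clearing price maximizes social welfare and that the revenue maximizing price is at least as high. They also bounded the welfare lost between the two prices. We prove these results in full by comparing owners with price takers. The proof needs no differentiability and no fixed point theorem beyond the intermediate value theorem, and it drops two assumptions of the original. We also give a short proof of the underlying equilibrium characterization, correcting the clauses that are false as originally stated.

## 1. Introduction

Platforms for rides and rentals own little of what they rent out, so they must attract supply through prices. A low price leaves renters unserved. A high price draws in owners who then wait idle, which wastes their resources and dilutes each other's income.

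Fang, Huang and Wierman [1] capture this tension in a game among owners. Their main result (Theorems 3 and 4 of [1]) locates the welfare maximizing price, compares it with the revenue maximizing price, and bounds the difference in welfare. The proof rests on a fixed point theorem, a continuity analysis at the price where supply meets demand, marginal conditions, and two lemmas on when owners exhaust their capacity. It also treats low and high prices separately. This raises a question: *how much of the owners' game must be understood in order to compare the two prices?*

**Contributions of this paper.** We show that very little is needed.

*First*, we give a short proof of the main result (Theorems 3 and 4 below). An owner earns a price taker's payoff minus a loss from idling. This loss grows with her supply and vanishes when supply does not exceed demand. So the competitive outcome is an equilibrium of the game, and one inequality shows that it beats every other outcome. The bound on the welfare loss comes from a single deviation by each owner. Neither argument takes a derivative or asks whether an owner exhausts her capacity.

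*Second*, we prove the equilibrium results on which the comparison rests (Theorems 1 and 2). Existence reduces to one scalar equation. One comparison of market shares yields both uniqueness and the monotonicity of supply in revenue, replacing Rosen's condition [10] and a separate case analysis.

*Third*, we identify clauses of Theorems 1 and 2 of [1] that cannot hold as printed. The equilibrium need not be unique, and supply does not vanish at the stated threshold. We give counterexamples and prove corrected statements. The main result is unaffected.

**Related literature.** We draw on two bodies of work.

**Pricing in sharing platforms.** The closest work is [1], and it contains the only earlier proof of these theorems that we know. Numbering and comparisons refer to its arXiv text, since we have not consulted the text of its conference or journal versions. The sequel [2] studies loyalty programs when supply is scarce. We do not treat the subsidy results of either paper.

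**Competitive markets and contests.** Our proof of Theorem 3(i) is the textbook proof of the first welfare theorem [3]. With excess supply, the owners play a Tullock contest. For such contests, reducing equilibrium to an equation in total effort and comparing shares are ideas of Szidarovszky and Okuguchi [4] and Cornes and Hartley [5]; see Yamazaki [6] for nondifferentiable versions. Describing strategic players through modified objectives is familiar from Johari and Tsitsiklis [7]. The whole game is a Cournot market with a price cap [8], and such markets are known to have asymmetric equilibria [9]. Our contribution is to apply these ideas to the model of [1]. Beyond elementary calculus and convexity, everything we use is proved here.

## 2. Modeling a sharing platform

We use the model of [1]. Its Assumptions 1 and 2 (profitability and absence of a monopoly) are not needed.

### 2.1 Model preliminaries

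There are $n\ge2$ owners, indexed by $i$, and finitely many renters, indexed by $k$. Their benefit functions $f_i$ and $g_k$ are continuous and strictly concave on $[0,1]$, vanish at $0$, and have right derivative at most $B$ there. Usage costs an owner $c\ge0$ per unit. The platform posts a price $p\ge0$.

We use two standard facts about maximization over $[0,1]$.

* **Continuity.** A unique maximizer of a jointly continuous objective is continuous in the parameter, because limits of maximizers are maximizers.
* **Monotonicity.** If $s$ maximizes $ps-C(s)$, $s'$ maximizes $p's-C(s)$, and $p<p'$, then $s\le s'$. Indeed, the two optimality inequalities add up to $(p'-p)(s'-s)\ge0$.

### 2.2 Modeling renters

Renter $k$ requests the maximizer $y_k(p)$ of $g_k(y)-py$. By the two facts, total demand $D=D(p)=\sum_k y_k(p)$ is continuous and non-increasing. It vanishes for $p\ge B$.

### 2.3 Modeling owners

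Owner $i$ chooses self-use $x_i\ge0$ and sharing $s_i\ge0$ with $x_i+s_i\le1$. Writing $S=\sum_i s_i$, her utility is
$$f_i(x_i)+p\,s_i\min\{1,D/S\}-c(x_i+s_i),$$
where the income term is $0$ if $S=0$. "Equilibrium" means pure Nash equilibrium of this game.

Self-use affects nobody else, so we optimize it out. Let $x_i(p)$ maximize $f_i(x)-px$ on $[0,1]$. Given $s_i$, the unique best self-use is $\min\{x_i(c),1-s_i\}$, and the utility becomes
$$p\,s_i\min\{1,D/S\}-C_i(s_i),\qquad C_i(s)=cs-\max_{0\le x\le1-s}\big(f_i(x)-cx\big).$$
The cost $C_i$ is continuous and convex, and $C_i(s)-cs$ is non-decreasing.

Call a profile $s=(s_i)$ **price-taking** at $p$ if each $s_i$ maximizes $ps-C_i(s)$. Let $\sigma_i(p)$ be the largest maximizer, and put $\sigma=\sum_i\sigma_i$. A price taker earns $p-c$ per unit shared, so:

* for $p<c$, the only maximizer is $\sigma_i(p)=0$;
* for $p>c$, she shares all that she does not use and earns $f_i(x)-px+p-c$, so the only maximizer is $\sigma_i(p)=1-x_i(p)$;
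* for $p=c$, the maximizers form the interval from $0$ to $\sigma_i(c)=1-x_i(c)$.

### 2.4 Modeling the platform

Revenue is $R=p\min\{S,D\}$. Renter $k$ receives $z_k\in[0,y_k(p)]$, where $\sum_kz_k=\min\{S,D\}$. In a shortage only served demand counts, as in the proof of Proposition 2 of [1], and we allow any rationing rule. Payments cancel in the sum of utilities, so social welfare is
$$W=\sum_k g_k(z_k)-\sum_i C_i(s_i).$$

The function $\sigma-D$ is non-decreasing and right-continuous. Its only possible jump is at $c$, and it is nonnegative for $p\ge B$. We may therefore define
$$p_c=\min\{p\ge0:\sigma(p)\ge D(p)\}.$$
There is a price-taking profile at $p_c$ with total supply exactly $D(p_c)$:

* If $p_c\ne c$, take $(\sigma_i(p_c))$. Equality follows from continuity when $p_c>0$, and from $\sigma(0)=0$ when $p_c=0<c$.
* If $p_c=c$, scale $(\sigma_i(c))$ down.

Fix any price-taking profile $s^{sw}$ at $p_c$ with this total, and call it the **clearing profile**.

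Both objectives are maximized over pairs consisting of a price and an equilibrium at that price. We write $(p_r,s^r)$ for any revenue maximizing pair and $S(p_r)$ for its supply. If revenue is always zero, all pairs tie; we then take $(p_r,s^r)=(p_c,s^{sw})$ and read $0/0$ as $1$.

## 3. Platform pricing

We describe the equilibria first and then compare the two objectives. The proofs are in the appendix.

### 3.1 Characterization of equilibria

Call an equilibrium **degenerate** if $S>D$ and either $pD=0$ or a single owner provides all the supply. Some owner can then share less without losing income, so degenerate equilibria occur only when $c=0$.

**Theorem 1.** *An equilibrium exists at every price, and:*

1. *For $p<p_c$, every equilibrium has $S<D$, and $S$ is non-decreasing in $p$.*
2. *For $p=p_c$, the clearing profile is an equilibrium, with $S=D$.*
3. *For $p>p_c$, every equilibrium has $S\ge D$.*
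4. *Every equilibrium has $cS\le pD$. In particular, if $c>0$, supply vanishes when demand does.*

*Suppose also that $p\ne c$ and that no equilibrium at $p$ is degenerate. Then total supply is unique, and the equilibrium itself is unique unless $p>p_c$ and $S=D$.*

Parts 1 and 2 show that $p_c$ is the lowest market clearing price, which is how [1] defines it.

**Theorem 2.** *Let $s$ and $s'$ be equilibria at prices $p$ and $p'$, with totals $S\ge D(p)$ and $S'>D(p')$, and let $s'$ be non-degenerate. If $pD(p)\ge p'D(p')$, then $S\ge S'$.*

In [1], uniqueness is asserted at every price for differentiable $f_i$. Supply is asserted to vanish above $p_{upper}=\sup\{p:pD(p)=c\}$, and Theorem 2 carries no proviso about degeneracy. The next example shows that these claims need the changes made above. Both of its markets satisfy all the assumptions of [1], with $p_o=2$ in Assumption 2. The stated equilibria can be checked with Lemmas 1 and 2.

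**Example 1 (The corrections are necessary).** Take one renter with $g(y)=3y-y^2/2$, so that $D(p)=\min\{1,3-p\}$ for $p\le3$.

(a) Let $c=1$ and $f_i(x)=x-x^2/2$. Then $C_i(s)=s$ and $p_c=1$. Take $n=2$.

* At $p=1$, every profile with $S\le1$ is an equilibrium.
* At $p=3/2$, the profile $(s,1-s)$ is an equilibrium for every $s\in[1/3,2/3]$.
* We have $p_{upper}=(3+\sqrt5)/2<2.8$, yet at $p=2.8$ every equilibrium has $S\ge D=0.2$.

(b) Let $c=0$, $f_1(x)=x-x^2$ and $f_2(x)=2x-x^2/2$. At $p=2.9$, the profile $(s,0)$ is a degenerate equilibrium for every $s\in[0.29,0.5]$. So without the proviso, uniqueness of $S$ fails, and Theorem 2 fails with $p=p'$.

### 3.2 Social welfare and revenue maximization

We now state the main result of [1]. Write $p_{sw}=p_c$, and evaluate $S(p_{sw})$ and $W(p_{sw})$ at the clearing profile.

**Theorem 3.**

(i) *The lowest market clearing price $p_c$ maximizes social welfare.*

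(ii) *A revenue maximizing pair exists, and it satisfies $p_r\ge p_c$ and $S(p_r)\ge D(p_r)$.*

(iii) *$D(p_{sw})/S(p_{sw})\ge D(p_r)/S(p_r)$.*

The proof of (i) shows more: no feasible allocation, whether an equilibrium or not, has higher welfare.

**Theorem 4.** *The welfare lost by maximizing revenue satisfies*
$$0\le W(p_{sw})-W(p_r)\le p_r\big(D(p_{sw})-D(p_r)\big)+p_r\frac{D(p_r)}{S(p_r)}\sum_{i:\,s_i^r\ge s_i^{sw}}(s_i^r-s_i^{sw}).$$
*If $s_i^r\ge s_i^{sw}$ for all $i$, the upper bound equals*
$$p_r\Big[D(p_{sw})-D(p_r)\frac{S(p_{sw})}{S(p_r)}\Big].$$
*These bounds are tight.*

Tightness is illustrated in [1] with linear benefits. The following example stays within the strictly concave model.

**Example 2 (Tightness).** Take the market of Example 1(a) with $n$ owners, and let $s_i^{sw}=1/n$. The maximum of $pD(p)$ is at $p_r=2$, where $D=1$. By Lemma 2,
$$s_i^r=\frac{2(n-1)}{n^2}\ge s_i^{sw}$$
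is an equilibrium, with $S(p_r)=2(n-1)/n$. The renter is fully served at both prices, so the loss is $S(p_r)-1=(n-2)/n$. Both forms of the upper bound equal $(n-2)/(n-1)$.

For $n=2$, both inequalities are equalities. As $n\to\infty$, the loss and the upper bound both tend to $1$.

## 4. Concluding remarks

The comparison of welfare and revenue in [1] follows from the way matching dilutes an owner's income. Dilution is absent in a shortage, and it never rewards an owner for sharing more. The detailed form of the contest matters only for existence and uniqueness above the clearing price. Since the welfare arguments apply to every equilibrium, the failure of uniqueness does not weaken them.

## 5. Appendix

### 5.1 Proof of Theorem 1

We use two lemmas, proved in Sections 5.2 and 5.3. The first compares the game with price taking.

**Lemma 1.** *At any price $p$:*

(a) *every equilibrium has $s_i\le\sigma_i(p)$ for all $i$;*

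(b) *a price-taking profile with $S\le D$ is an equilibrium;*

(c) *an equilibrium with $S<D$ is price-taking.*

The second is the first-order condition. Let $C_i^-$ and $C_i^+$ be the left and right derivatives of $C_i$, with $C_i^-(0)=-\infty$ and $C_i^+(1)=+\infty$. Put
$$V=pD(p),\qquad m(s,T)=\frac VT\Big(1-\frac sT\Big).$$

**Lemma 2.** *If $V>0$, a profile with $S\ge D$ is an equilibrium if and only if, for every $i$,*
$$m(s_i,S)\le C_i^+(s_i)\qquad\text{and}\qquad C_i^-(s_i)\le\begin{cases}m(s_i,S)&\text{if }S>D,\\ p&\text{if }S=D.\end{cases}$$

**Proof of Characterization.**

1. For $p<p_c$, Lemma 1(a) gives $S\le\sigma(p)<D$. So equilibria are price-taking by Lemma 1(c), and $S$ is non-decreasing by monotonicity.
2. This is Lemma 1(b).
3. Suppose $p>p_c$ and $S<D$. The equilibrium is price-taking by Lemma 1(c), so monotonicity gives $S\ge\sum_i s_i^{sw}=D(p_c)\ge D$, a contradiction.
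4. Owner $i$ could share nothing, so her income is at least $C_i(s_i)-C_i(0)\ge cs_i$. The incomes add up to at most $pD$.

**Proof of Existence.** For $p\le p_c$, Lemma 1(b) applies to $(\sigma_i(p))$ or to $s^{sw}$. If $D=0$, the zero profile is an equilibrium. So assume $p>p_c$ and $D>0$, which gives $V>0$.

For $T\ge D$, let $r_i(T)$ maximize the strictly concave function
$$\frac VT\Big(s-\frac{s^2}{2T}\Big)-C_i(s)\qquad(0\le s\le1).$$
Then $r_i$ is continuous, and $r_i(T)$ is the unique solution $s$ of
$$C_i^-(s)\le m(s,T)\le C_i^+(s).\tag{1}$$
If $\sum_i r_i(T)=T$ for some $T\ge D$, then $(r_i(T))$ is an equilibrium by Lemma 2, because $m(s,D)\le p$.

Otherwise, since $\sum_i r_i(T)\le n<T$ for large $T$, the intermediate value theorem gives $\sum_i r_i(D)<D\le\sigma(p)$. The objective at $T=D$ is $ps-C_i(s)-ps^2/(2D)$, so $r_i(D)\le\sigma_i(p)$. We can therefore choose $s_i\in[r_i(D),\sigma_i(p)]$ with $\sum_i s_i=D$. Then
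$$m(s_i,D)\le m(r_i(D),D)\le C_i^+(r_i(D))\le C_i^+(s_i),\qquad C_i^-(s_i)\le C_i^-(\sigma_i(p))\le p.$$
By Lemma 2, this profile is an equilibrium.

**Proof of Uniqueness.** Let $p\le p_c$ and $p\ne c$, so that $\sigma(p)\le D$. An equilibrium with $S<D$ equals $(\sigma_i(p))$ by Lemma 1(c). One with $S\ge D$ equals $(\sigma_i(p))$ by Lemma 1(a).

Now let $p>p_c$. Two equilibria with different totals would satisfy $D\le S<S'$. This contradicts Theorem 2, whose proof uses only Lemma 2. If the common total exceeds $D$, then $V>0$ by non-degeneracy, and Lemma 2 and (1) force $s_i=r_i(S)$. ∎

### 5.2 Proof of Lemma 1

Let $t$ be the total supply of the other owners. Owner $i$'s utility from sharing $s$ is
$$\big[ps-C_i(s)\big]-L(s),\qquad L(s)=ps\max\Big\{0,\,1-\frac{D}{s+t}\Big\},$$
with $L(0)=0$. The idling loss $L$ is nonnegative and non-decreasing, and it vanishes when $s+t\le D$.

(a) If $s_i>\sigma_i(p)$, moving down to $\sigma_i(p)$ strictly raises the bracket and does not raise $L$.

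(b) The choice $s_i$ maximizes the bracket and minimizes $L$.

(c) The loss vanishes near $s_i$. So $s_i$ is a local, and hence global, maximizer of the concave bracket. ∎

### 5.3 Proof of Lemma 2

With $t$ as above, the income from sharing $s$ is $\min\{ps,\,Vs/(s+t)\}$, read as $\min\{ps,V\}$ when $t=0$. This is concave in $s$. Its right derivative at $s_i$ is $Vt/S^2=m(s_i,S)$. Its left derivative is the same if $S>D$, and is $p$ if $S=D$. The stated inequalities therefore say exactly that $s_i$ maximizes the concave utility. ∎

### 5.4 Proof of Theorem 2

Put $V=pD(p)$ and $V'=p'D(p')$. By non-degeneracy $V\ge V'>0$, and so $S>0$. Suppose $S<S'$.

The shares $a_i=s_i/S$ and $a_i'=s_i'/S'$ each sum to $1$, so some owner has $a_i'>0$ and $a_i'\ge a_i$. For this owner $s_i<s_i'$. Lemma 2 and convexity give
$$\frac VS(1-a_i)\le C_i^+(s_i)\le C_i^-(s_i')\le\frac{V'}{S'}(1-a_i').$$
But $V/S>V'/S'$, and $1-a_i\ge1-a_i'>0$ by non-degeneracy. This is a contradiction. ∎

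### 5.5 Proof of Theorem 3

(i) The clearing profile is an equilibrium at $p_c$ by Lemma 1(b). Any outcome, at any price, has $\sum_kz_k\le\sum_is_i$. Hence
$$\begin{aligned}
W&\le\sum_k\big[g_k(z_k)-p_cz_k\big]+\sum_i\big[p_cs_i-C_i(s_i)\big]\\
&\le\sum_k\big[g_k(y_k(p_c))-p_cy_k(p_c)\big]+\sum_i\big[p_cs_i^{sw}-C_i(s_i^{sw})\big]=W(p_{sw}).
\end{aligned}$$
The second inequality holds bracket by bracket, and the equality holds because the market clears.

(ii) By Theorem 1, equilibria with $S\ge D$ exist exactly at the prices $p\ge p_c$, and they earn $pD(p)$. This function is continuous and eventually zero, so it attains a maximum on $[p_c,\infty)$.

It remains to exclude equilibria with $S<D$. These are price-taking and have $p\le p_c$. If $p<p_c$, monotonicity gives $S\le D(p_c)$. If $p=p_c$, then $S<D(p_c)$. In both cases the revenue $pS$ is either zero or strictly less than $p_cD(p_c)$. So no such equilibrium is optimal when positive revenue is possible. When it is not, $(p_r,s^r)=(p_c,s^{sw})$ by convention.

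(iii) The left side is $1$, and the right side is at most $1$ by (ii). ∎

### 5.6 Proof of Theorem 4

The lower bound is Theorem 3(i). By Theorem 3(ii), all demand is served at both prices, so
$$W(p_{sw})-W(p_r)=\sum_k\big[g_k(y_k(p_c))-g_k(y_k(p_r))\big]+\sum_i\big[C_i(s_i^r)-C_i(s_i^{sw})\big].$$

At price $p_r$, renter $k$ could have requested $y_k(p_c)$. Her bracket is therefore at most $p_r\big(y_k(p_c)-y_k(p_r)\big)$.

Let $q=p_rD(p_r)/S(p_r)$ be the income per unit shared at $p_r$. If $s_i^r\le s_i^{sw}$, owner $i$'s bracket is at most $0$, since $C_i$ is non-decreasing. Otherwise she could cut her supply to $s_i^{sw}$, which would not lower the income per unit. As she does not gain by doing so,
$$q\,s_i^r-C_i(s_i^r)\ge q\,s_i^{sw}-C_i(s_i^{sw}),$$
and her bracket is at most $q(s_i^r-s_i^{sw})$. Summing over renters and owners gives the upper bound.

If $s_i^r\ge s_i^{sw}$ for all $i$, the owners' terms add up to
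$$q\big(S(p_r)-S(p_{sw})\big)=p_rD(p_r)-q\,S(p_{sw}),$$
which gives the second form. Tightness is shown in Example 2. ∎
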